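\documentclass[amsmath,amssymb,aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ploss}{P_{\rm loss}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\gin}{\gamma^{\rm in}}
\newcommand{\gout}{\gamma^{\rm out}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Device-Independent Test of the Principle of Tomographic Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomographic locality is the principle that measurements on the parts of a composite system suffice to determine its state. The existing experimental test compares two dimensions inferred from data. It is conclusive only if the devices are tomographically complete, which the data cannot confirm. We show that the principle can be refuted without this assumption. We give a game, played on one fixed network of 21 parties and 24 independent sources, that is lost with probability at least $1/66$ in every tomographically local generalized probabilistic theory whose systems have finite dimension, however large. The bound allows for post-quantum devices and shared randomness, and it extends to infinite-dimensional quantum theory. Fermionic quantum theory wins the game with certainty. Any losing probability below $1/66$ gives a lower bound on the distance between the state of a specified source and all states in the linear span of product states. The analysis needs no model fitting, no rank threshold and no assumption of identically distributed runs. Our results are theoretical, and we report no experiment.
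\end{abstract}

\maketitle

\section{Introduction}

A generalized probabilistic theory (GPT) describes a system by the probabilities that its states assign to measurement outcomes~\cite{hardy,barrett,cdp}. Such a theory is \emph{tomographically local} if any two states of a composite system can be told apart by measuring the parts separately and comparing the results. Classical theory, standard quantum theory and the theory of Popescu--Rohrlich boxes all have this property, and many reconstructions of quantum theory postulate it. Real-amplitude quantum theory~\cite{wootters}, fermionic quantum theory~\cite{dariano} and many theories obtained by imposing a symmetry~\cite{twirled} lack it.

Lismer, Felefele, Spekkens and Resch put the principle to an experimental test~\cite{lismer}. Using GPT tomography~\cite{mazurek} on photon pairs, they compared the dimension spanned by all realized states with the dimension spanned by product states, and found no gap. Their method assumes that the realized procedures are tomographically complete and that the runs are independent and identically distributed (i.i.d.). It also requires a cutoff on singular values. The first assumption is essential. When they withheld some of their procedures in order to simulate real-amplitude quantum theory, a gap appeared, although the photons were the same. A gap can therefore mean either that the principle fails or that some local procedures have been missed.

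To our knowledge, no test has been proposed that excludes the second explanation. Hoffreumon and Woods mention the idea of a theory-independent test of the principle, but consider it unlikely that their example yields one~\cite{hw}. The part of a state that local measurements cannot see is of no use in an ordinary Bell test~\cite{baldijao}. Dmello and Gross exclude tomographically local theories from an entanglement-swapping task, but only those of small local dimension~\cite{dg}. The closest result is that of Moradi Kalarde \emph{et al.}, who showed that fermions in a secretly rewired network produce correlations that qubits cannot~\cite{kalarde,selftest}. Their proof requires exact statistics and rests on quantum self-testing, so it does not constrain tomographically local theories beyond quantum theory.

Here we show that tomographic locality itself implies a linear Bell inequality on a fixed network, with a bound that does not depend on the dimension. Fermions violate this inequality maximally. An observed violation would thus exclude all finite-dimensional tomographically local theories at once, including those with degrees of freedom that the experiment never resolves. In place of tomographic completeness, the test assumes that the sources are independent up to shared classical data, that the parties do not communicate during a run, and that the settings are chosen freely.

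We borrow several tools. Constraining all GPTs by wiring together copies of the devices is the method of non-fanout inflation~\cite{inflation,gisin}. Closed loops are written as traces in Ref.~\cite{dg}, and the link between negative loop weights and anticommuting variables is familiar from the theory of graph parameters~\cite{regts}. Single-fermion sources and the sign acquired around a loop are used in Refs.~\cite{roos,kalarde}. Our observables are products of Majorana operators around loops~\cite{kitaev}, arranged as a parity proof on a nonplanar graph~\cite{mermin,arkhipov}. Noise is controlled by an expansion of the kind that underlies the Lov\'asz local lemma~\cite{scottsokal}. The new step is to show that finitely many noisy checks fix the sign of a correlator on arbitrarily long rings, in any GPT, and that this sign contradicts tomographic locality.

We first set out the framework. We then describe the proposed experiment, its analysis and the predictions of several theories, and finally prove the inequality.

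\section{GPT networks}\label{sec:gpt}

We use the circuit form of the GPT framework~\cite{cdp}. A theory specifies systems, and the states and measurements of each system and composite. Any number of devices may be wired together in any way that matches system types, and the theory assigns a probability distribution to the outcomes. Disconnected circuits are independent. We take the theory to be causal: ignoring the outcome of a measurement amounts to applying the unique unit effect, which for a composite is the product of the unit effects of the parts. States of $AB$ that agree on all effects of $AB$ are identified. They span a real vector space $V_{AB}$, and the probabilities of a circuit are linear in each state that it contains. We do not assume that $V_{AB}=V_A\otimes V_B$.

Write $\sigma\boxtimes\tau$ for the independent preparation of $\sigma$ on $A$ and $\tau$ on $B$. We call a state $\omega$ of $AB$ \emph{product-spanned} if
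\begin{equation}\label{eq:span}
\omega=\sum_{\mu}c_\mu\,\sigma_\mu\boxtimes\tau_\mu ,
\end{equation}
where the sum is finite and the real coefficients $c_\mu$ may have either sign. If $V_A$ and $V_B$ have finite dimensions $d_A$ and $d_B$, the product states and the product effects each span a space of dimension $d_Ad_B$. Tomographic locality then holds for $AB$ exactly when $\dim V_{AB}=d_Ad_B$, that is, when every state is product-spanned. States that are not product-spanned carry what Ref.~\cite{baldijao} calls tomographically nonlocal entanglement. We quantify this by
\begin{equation}
\Delta(\omega)=\inf_{\omega'}\,\sup_{e}\,|e(\omega)-e(\omega')| ,
\end{equation}
where $e$ ranges over the effects of $AB$ and $\omega'$ over its normalized product-spanned states. Thus $\Delta$ vanishes in every finite-dimensional tomographically local theory. It also vanishes in infinite-dimensional quantum theory, where every density operator is a trace-norm limit of its normalized finite-dimensional truncations.

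A \emph{network} is a simple graph whose vertices are parties and whose edges are independent bipartite sources. Each party measures the systems that it receives. A shared classical variable may select all the states and measurements; for now we hold it fixed. An \emph{inflation} is a network built from copies of the original devices. Each copy of a party receives its inputs from copies of the sources that fed the original, and unused systems are discarded.

By causality, the distribution of the outputs of a set of parties is found by deleting all other parties, and replacing each source that has only one end in the set by its marginal. Three rules follow.
\begin{itemize}
\item[(N)] This distribution does not depend on the settings of parties outside the set.
\item[(I)] Two sets of parties that touch no common source are independent.
\item[(C)] Suppose that a set in an inflation consists of copies of distinct parties, and that two of them share a source exactly when their originals do. Then it has the same distribution as the originals.
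\end{itemize}

\section{Proposed experiment}

\subsection{Considerations behind the design}

No data from the layout of Ref.~\cite{lismer} can refute tomographic locality without a further assumption. In that layout a preparation is followed by local transformations and a joint measurement. Classical systems could simply carry the labels of the preparation and the transformations to the measurement device, which would then sample the observed frequencies. Classical theory is tomographically local, so a different layout is needed.

Consider a ring formed from identical segments. If the sources joining the segments are product-spanned, the expectation of the product of the outputs is the trace of a power of a finite matrix. The even powers of a real matrix cannot all have negative trace. For fermions, however, the corresponding expectation can be $-1$ for rings of every length.

One cannot measure infinitely many rings. We therefore choose a network whose short loops can tile the interior of an arbitrarily long ring. Only the short loops are measured. The long rings occur only in the proof.

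\subsection{Set-up}\label{sec:setup}

Indices in this subsection are taken modulo 6. There are four kinds of party:
\begin{itemize}
\item six \emph{junctions} $J_i$;
\item six \emph{relays} $R_i$, each adjacent to $J_i$ and $J_{i+1}$;
\item three \emph{bridges} $B_i=B_{i+3}$, each adjacent to $J_i$ and $J_{i+3}$;
\item six \emph{leaves} $L_i$, each adjacent only to $J_i$.
\end{itemize}
The junctions and relays form a ring, whose twelve edges we call the \emph{ring sources}. Without the leaves, the network is the graph $K_{3,3}$ with every edge subdivided.

All outputs are signs $\pm1$. Only the leaves have settings: $L_i$ receives $X$ or $Z$, and its output is called $x_i$ or $z_i$ accordingly. The relay $R_i$ outputs $r_i$, and the bridge $B_i$ outputs the pair $b_i,b_{i+3}$. The junction $J_i$ outputs $t_i,s_i,p_i$, from which we define
\begin{equation}\label{eq:q}
q_i=-t_is_ip_i .
\end{equation}

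It helps to picture a path that moves around the ring in the direction of increasing index. We associate the following signs with passing through $J_i$ along the ring, turning back at $J_i$ towards the bridge, and crossing the bridge from $J_i$ to $J_{i+3}$, respectively:
\begin{equation}
T_i=t_ix_i,\quad S_i=s_ix_i,\quad K_i=p_iz_i\,b_i\,q_{i+3}z_{i+3}.
\end{equation}
The test uses eleven closed loops, namely three \emph{digons} $D_i=D_{i+3}$, six \emph{squares} $F_i$ and two \emph{hexagons} $H_i=H_{i+2}$:
\begin{align}
D_i&=-S_i\,b_i\,S_{i+3}\,b_{i+3},\nonumber\\
F_i&=-r_i\,T_{i+1}\,r_{i+1}\,T_{i+2}\,r_{i+2}\,K_{i+3},\label{eq:loops}\\
H_i&=-r_i\,K_{i+1}\,r_{i+4}\,K_{i+5}\,r_{i+2}\,K_{i+3}.\nonumber
\end{align}
None of them contains both $x_j$ and $z_j$, so each can be evaluated in a single run. Equation~\eqref{eq:q} and $x_j^2=z_j^2=1$ give the identity
\begin{equation}\label{eq:switch}
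K_iK_{i+3}=-T_iT_{i+3}D_i .
\end{equation}

In each run, a referee picks a digon, a square or a hexagon with probabilities $13/22$, $4/22$ and $5/22$, choosing uniformly within each type. The leaves are given the settings that this loop requires, and any remaining leaves are given $X$. The run is lost if the loop variable equals $-1$. Let $\epsilon(\Lambda)$ be the probability that the loop $\Lambda$ gives $-1$, and let a bar denote the average over a type. The losing probability is
\begin{equation}\label{eq:ploss}
\Ploss=\tfrac1{22}\left(13\,\bar\epsilon_D+4\,\bar\epsilon_F+5\,\bar\epsilon_H\right).
\end{equation}

\subsection{The inequality and the data analysis}

The following is our main result. It is proved in Sec.~\ref{sec:results}.

\begin{theorem}
In any causal GPT, let $\omega$ be the state emitted by any one of the twelve ring sources. Then
\begin{equation}\label{eq:main}
\Ploss\ \ge\ \frac1{66}-\Delta(\omega).
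\end{equation}
If the devices share a classical random variable, the same bound holds with $\Delta(\omega)$ averaged over that variable. In particular, $\Ploss\ge1/66$ in every finite-dimensional tomographically local theory.
\end{theorem}

A violation shows that none of the twelve ring sources is product-spanned. For finite-dimensional systems it therefore certifies $\dim V_{AB}>d_Ad_B$ on each of these links. This is the signature sought in Ref.~\cite{lismer}, but it now refers to the true state spaces rather than to the portions that were probed.

The data analysis consists of counting lost runs. The devices may drift and may adapt to the classical record of earlier runs, provided that each run uses freshly and independently prepared systems. The theorem then applies to each run, conditioned on the past and on the shared variable. If $\Delta=0$ throughout, each run is lost with conditional probability at least $1/66$. By the standard argument for Bell tests with memory~\cite{elkouss}, the probability of at most $\ell$ losses in $n$ runs is then at most
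\begin{equation}
\sum_{j=0}^{\ell}\binom nj\left(\frac1{66}\right)^{j}\left(\frac{65}{66}\right)^{n-j}.
\end{equation}
For 1000 runs without a loss, this is below $3\times10^{-7}$. More generally, let $\hat P$ be the observed fraction of losses and $\bar\Delta$ the average of $\Delta$ over the runs. The Azuma--Hoeffding inequality gives, with probability at least $1-\eta$,
\begin{equation}
\bar\Delta\ \ge\ \frac1{66}-\hat P-\sqrt{\frac{\ln(1/\eta)}{2n}} .
\end{equation}

\subsection{Expectations}\label{sec:expect}

Networks of qubits or bosonic modes satisfy $\Ploss\ge1/66$. So does any theory obtained from a finite-dimensional tomographically local one by forbidding some states and measurements, since its strategies are also strategies of the larger theory. Withholding procedures therefore cannot produce a violation. For the same reason, no device-independent test can detect the failure of the principle in real-amplitude quantum theory, all of whose strategies are quantum strategies.

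Fermionic quantum theory is a causal GPT in which a finite set of modes has a finite-dimensional state space~\cite{dariano}. We now show that it achieves $\Ploss=0$.

Write the annihilation operator of a mode as $f=(\gout_f+i\gin_f)/2$. The Majorana operators $\gamma$ are Hermitian, square to one and anticommute with each other. Each of the 18 sources that does not feed a leaf sends a mode $f$ to one end and a mode $f'$ to the other, in the single-particle state $(f^\dagger+f'^\dagger)|0\rangle/\sqrt2$. This state has eigenvalue 1 for
\[
f^\dagger f'+f'^\dagger f=\tfrac12\left(i\gout_f\gin_{f'}+i\gout_{f'}\gin_f\right).
\]
Both terms in the bracket have eigenvalues $\pm1$, so on this state
\begin{equation}\label{eq:stab}
i\gout_f\gin_{f'}=i\gout_{f'}\gin_f=1 .
\end{equation}
Each leaf shares with its junction the two-qubit state with $X\otimes X=Z\otimes Z=1$, and measures the Pauli operator named by its setting. A qubit can be stored in two modes that hold one fermion. Its Pauli operators are then even, and commute with all operators on other modes.

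For modes $f,f'$ held by the same party, possibly equal, put $[f\to f']=i\gin_f\gout_{f'}$. A relay or bridge holds one mode $f_j$ for each adjacent junction $J_j$. The relay $R_i$ measures $r_i=[f_i\to f_{i+1}]$. The bridge $B_i$ measures the commuting pair $b_i=[f_i\to f_{i+3}]$ and $b_{i+3}=[f_{i+3}\to f_i]$. The junction $J_i$ holds a qubit and modes $f_-,f_+,f_\circ$, whose partners are at $R_{i-1},R_i,B_i$. It measures
\begin{equation}
\begin{aligned}
t_i&=[f_-\to f_+]\,X, & s_i&=[f_\circ\to f_\circ]\,X,\\
p_i&=[f_-\to f_\circ]\,Z, & q_i&=[f_\circ\to f_+]\,Z .
\end{aligned}
\end{equation}
These are even operators, and they commute. Indeed, two in the same row have no Majorana operator in common. Two in different rows have exactly one in common, and the resulting sign cancels that from $XZ=-ZX$. The products $t_is_i$ and $p_iq_i$ differ by the exchange of $\gout_{f_+}$ and $\gout_{f_\circ}$, so $t_is_i=-p_iq_i$, as Eq.~\eqref{eq:q} requires.

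Now take any loop in Eq.~\eqref{eq:loops}. Each junction that it visits contributes, together with its leaf, a qubit factor $X\otimes X$ or $Z\otimes Z$, which equals 1. Number the visits to junctions, relays and bridges cyclically by $j=1,\dots,l$. The remaining factor is a product of $2l$ distinct Majorana operators. Moving the first of them to the end gives
\begin{equation}
\prod_{j=1}^{l}\left(i\gin_j\gout_j\right)=-\prod_{j=1}^{l}\left(i\gout_j\gin_{j+1}\right)=-1 ,
\end{equation}
where the last step uses Eq.~\eqref{eq:stab}. With the minus signs in Eq.~\eqref{eq:loops}, all eleven loop variables equal $+1$ with certainty.

The violation survives noise. Suppose that each source independently emits the maximally mixed state with probability $1-v$. A digon, a square and a hexagon involve traceless stabilizers of 4, 12 and 18 sources, so their expectations are $v^4$, $v^{12}$ and $v^{18}$. Hence
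\begin{equation}
\Ploss=\frac{22-13v^4-4v^{12}-5v^{18}}{44}\le\frac{190\,(1-v)}{44},
\end{equation}
which is below $1/66$ whenever $1-v<1/285$.

\section{Results}\label{sec:results}

We now prove the theorem, holding the shared variable fixed until the last step. We construct a sequence of inflations, each with a ring variable $W_k$. A product-spanned source forces $\ev{W_k}\le0$ for some $k$, whereas low error rates force $\ev{W_k}>0$ for all $k$.

\subsection{The inflated rings}\label{sec:rings}

Fix $k\ge1$. Form a ring of junctions $J_a$, with $a\in\mathbb Z_{12k}$, where $J_a$ is a copy of $J_{a\bmod6}$. Give each junction its own leaf, and place a relay $R_a$ between $J_a$ and $J_{a+1}$. This ring winds $2k$ times around the original one. Next, join the following pairs of junctions by \emph{chords}:
\begin{equation}\label{eq:chords}
\begin{aligned}
\alpha_m&=\{6-6m,\ 6m-3\}, && 1\le m\le k,\\
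\beta_m&=\{6m-2,\ 6m+1\}, && 1\le m\le k,\\
\kappa_m&=\{5-6m,\ 6m+2\}, && 1\le m\le k,\\
\beta'_m&=\{1-6m,\ 4-6m\}, && 1\le m<k .
\end{aligned}
\end{equation}
A chord consists of a fresh copy of a bridge and of its two sources. The types match because the endpoints differ by 3 modulo 6. A junction that lies on no chord gets its own copy of the source from its bridge, with the far end discarded.

The $4k-1$ chords do not cross, and they cut the interior of the ring into $4k$ faces. Each face is a copy of a square or a hexagon, and each chord carries a copy of a digon. Appendix~\ref{app:faces} lists them and checks that rule (C) applies, so that each has the same error rate as its original. We group their variables as follows.
\begin{itemize}
\item The chords $\alpha_m,\beta_m,\kappa_m$ bound a copy $h_m$ of $H_1$, which we call the $m$th \emph{core}. Their digons are copies of $D_0,D_1,D_2$, with product $\Gamma_m$. We put $g_m=h_m\Gamma_m$.
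\item On the other side of $\beta_m$ is a copy $C_m$ of $F_4$.
\item On the other side of $\alpha_1$ is a copy $E_0$ of $F_0$, and on the other side of $\kappa_k$ is a copy $E_k$ of $F_2$.
\item For $1\le m<k$, the region between $\kappa_m$ and $\alpha_{m+1}$ consists of a copy of $H_0$ and a copy of $F_1$. They are separated by $\beta'_m$, which carries a copy of $D_1$. We write $E_m$ for the product of these three variables.
\end{itemize}
We call the $E_m$ and $C_m$ \emph{pieces}. Core $m$ shares one chord with each of $E_{m-1}$, $C_m$ and $E_m$. No other two of these regions share a chord.

Regions that share no chord are independent. To see this, note that every source has a junction at one end. A region that contains a relay, bridge or leaf also contains the junctions adjacent to it. Two regions that touch a common source therefore contain a common junction. A junction lies in two faces only if they are the two sides of its chord, so rule (I) gives the claim.

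The quantities $x_a$ and $z_a$ cannot be observed together, and we do not assume that they have a joint distribution. We treat them as separate formal signs. Every function of the signs has a unique expansion in monomials. Call a monomial \emph{admissible} if it contains at most one of $x_a,z_a$ for each $a$. By rule (N), it then has a well-defined expectation $\ev{\cdot}$, which we extend linearly to the span of the admissible monomials. For a function that can be evaluated under a single choice of settings, this is the ordinary expectation. Rule (I) extends by linearity.

Define the ring variable, which is observed by giving every leaf the setting $X$:
\begin{equation}
W_k=-\prod_{a\in\mathbb Z_{12k}}T_a\,r_a .
\end{equation}
Consider the product of all $4k$ face variables. It contains each $r_a$ once, the factor $T_a$ for each junction on no chord, and the factor $K_aK_{a'}$ for each chord $\{a,a'\}$. The minus signs of the faces cancel in pairs. Applying Eq.~\eqref{eq:switch} to the $4k-1$ chords turns this product into $W_k$ times the product of all the digons. Since every sign squares to one,
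\begin{equation}\label{eq:tiling}
W_k=E_0\prod_{m=1}^{k}g_m\,C_m\,E_m
\end{equation}
as an identity between formal monomials.

\subsection{A product-spanned source gives a trace}

\begin{lemma}\label{lem:trace}
If some ring source emits a product-spanned state, then $\ev{W_k}\le0$ for some $k\ge1$.
\end{lemma}

\begin{proof}
The variable $W_k$ does not involve the bridges. We may therefore delete them, and replace each source between a junction and a bridge by its marginal. What remains consists of $2k$ identical segments, joined cyclically by the $2k$ copies of the product-spanned source.

Write its state as in Eq.~\eqref{eq:span}, with $\sigma_\mu$ going to the party before the source and $\tau_\mu$ to the party after it. Let $N_{\mu\nu}$ be $c_\mu$ times the expectation of $\prod T_ar_a$ over one segment, when the segment is fed $\tau_\mu$ at its start and $\sigma_\nu$ at its end. The finite real matrix $N$ does not depend on $k$. Substitute Eq.~\eqref{eq:span} for every copy of the source. Each term of the resulting sum is a disconnected circuit, whose expectation factorizes. Hence
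\begin{equation}
\ev{W_k}=-\tr N^{2k}.
\end{equation}
The identity $\det=\exp\tr\log$ now gives, as formal power series in $\xi$,
\begin{equation}
\det\left(1-\xi N^2\right)=\exp\Big(\sum_{k\ge1}\frac{\ev{W_k}}{k}\,\xi^k\Big).
\end{equation}
If every $\ev{W_k}$ were positive, every coefficient on the right would be positive. This is impossible, because the left side is a polynomial.
\end{proof}

\subsection{Low error rates fix the sign of every ring}

A union bound on Eq.~\eqref{eq:tiling} controls $\ev{W_k}$ only while $k$ is smaller than the inverse error rate. That would give a test whose noise tolerance shrinks with the dimension. The next lemma uses the independence of the sources to control all $k$. Define
\begin{align}
A&=\epsilon(H_0)+\epsilon(D_1)+\sum_{i\in\{0,1,2,4\}}\epsilon(F_i),\\
\delta&=2\left[\epsilon(H_1)+\epsilon(D_0)+\epsilon(D_1)+\epsilon(D_2)\right].
\end{align}

\begin{lemma}\label{lem:sign}
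In any causal GPT, if $A+2\delta<1/3$, then $\ev{W_k}\ge3^{-(k+1)}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Fix $k$, and put $C_0=1$.

\emph{Step 1: the pieces are close to 1.} The expectations of $E_0$, $E_k$ and $C_m$ (for $m\ge1$) are $1-2\epsilon(F_0)$, $1-2\epsilon(F_2)$ and $1-2\epsilon(F_4)$. For $1\le m<k$, write
\[
E_m=HFD=HF+HF\,(D-1),
\]
where $H,F,D$ are its hexagon, square and digon. The variables $H$ and $F$ can be observed together, with the setting $Z$ at the two leaves of $\beta'_m$. A union bound gives $\ev{HF}\ge1-2\epsilon(H_0)-2\epsilon(F_1)$. The factors $z$ of these two leaves cancel in $HF$. The second term can therefore be observed with the setting $X$ there, and its expectation has modulus at most $\ev{|D-1|}=2\epsilon(D_1)$. All the resulting lower bounds on the pieces are positive, because $A<1/3$. Multiplying them gives, for $0\le m\le k$,
\begin{equation}\label{eq:good}
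\ev{C_m}\ev{E_m}\ \ge\ 1-2A\ >\ \tfrac13+4\delta .
\end{equation}

\emph{Step 2: runs of faulty cores have small weight.} For $0\le\ell\le m\le k$, define
\begin{equation}
U_{m,\ell}=E_{m-\ell}\prod_{j=m-\ell+1}^{m}(g_j-1)\,C_j\,E_j .
\end{equation}
We claim that $U_{m,\ell}$ lies in the span of the admissible monomials, and that
\begin{equation}\label{eq:bad}
|\ev{U_{m,\ell}}|\le\delta^{\ell}.
\end{equation}
Split each core factor as
\[
g_j-1=(h_j-1)+h_j\,(\Gamma_j-1),
\]
and expand $U_{m,\ell}$ into $2^\ell$ terms. Consider a leaf $L_a$ of one of the $\ell$ cores, say core $j$. The sign $z_a$ occurs once in $h_j$ and once in the product of the pieces. The sign $x_a$ occurs only in $\Gamma_j$.

If a term contains the first summand for core $j$, it does not involve $x_a$, and we give $L_a$ the setting $Z$. If it contains the second, the two factors $z_a$ cancel, and we give $L_a$ the setting $X$. Every other leaf occurs in at most one piece, which needs at most one of its two settings. Each term can thus be observed under a single choice of settings.

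Under those settings, the modulus of the term is $\prod_j e_j$, where $e_j$ is $|h_j-1|$ or $|\Gamma_j-1|$. The $e_j$ belong to different cores, so they are independent. Moreover,
\[
\ev{|h_j-1|}=2\epsilon(H_1),\qquad \ev{|\Gamma_j-1|}\le2\sum_{i=0}^{2}\epsilon(D_i).
\]
Summing over the $2^\ell$ terms proves Eq.~\eqref{eq:bad}.

\emph{Step 3: a recursion.} For $0\le m\le k$, let
\[
Y_m=E_0\prod_{j=1}^{m}g_j\,C_j\,E_j ,
\]
and put $Y_{-1}=1$. The factors $z$ cancel at every leaf of the first $m$ cores, so $Y_m$ is admissible. By Eq.~\eqref{eq:tiling}, $Y_k=W_k$. Substitute $g_j=1+(g_j-1)$ for $j=m,m-1,\dots$ in turn, stopping in each term when the summand 1 is first chosen. This gives
\begin{equation}
Y_m=\sum_{\ell=0}^{m}Y_{m-\ell-1}\;C_{m-\ell}\;U_{m,\ell}.
\end{equation}
Core $m-\ell$ is absent from the $\ell$th term. Its three factors therefore involve regions that share no chord, and they are independent. Write $y_m=\ev{Y_m}$. Using $U_{m,0}=E_m$, $|\ev{C_j}|\le1$, and Eqs.~\eqref{eq:good} and~\eqref{eq:bad}, we find that if $y_{m-1}\ge0$, then
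\begin{equation}\label{eq:rec}
y_m\ \ge\ \left(\tfrac13+4\delta\right)y_{m-1}-\sum_{\ell=1}^{m}\delta^\ell\,|y_{m-\ell-1}| .
\end{equation}

\emph{Step 4: induction.} Put $\rho=\tfrac13+\delta$. We show that $y_m\ge\rho\,y_{m-1}>0$ for $0\le m\le k$, starting from $y_{-1}=1$. If this holds for all smaller indices, then $0<y_{m-\ell-1}\le\rho^{-\ell}y_{m-1}$. Since
\[
\sum_{\ell\ge1}\left(\frac\delta\rho\right)^{\ell}=\frac{\delta}{\rho-\delta}=3\delta ,
\]
Eq.~\eqref{eq:rec} yields $y_m\ge(\tfrac13+4\delta-3\delta)\,y_{m-1}=\rho\,y_{m-1}$. Therefore $\ev{W_k}=y_k\ge\rho^{k+1}\ge3^{-(k+1)}$.
\end{proof}

\subsection{Completion of the proof}

Suppose first that some ring source is product-spanned. Lemmas~\ref{lem:trace} and~\ref{lem:sign} then imply $A+2\delta\ge1/3$. The network and the family of loops are invariant under the relabelling $i\mapsto i+1$, which permutes the ring sources. The inequality therefore holds for all six relabellings. In $A+2\delta$, the digons have total weight 13, the squares 4 and the hexagons 5, and the relabellings act transitively on each type. Averaging gives
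\begin{equation}
13\,\bar\epsilon_D+4\,\bar\epsilon_F+5\,\bar\epsilon_H\ \ge\ \tfrac13 .
\end{equation}
By Eq.~\eqref{eq:ploss}, this is $\Ploss\ge1/66$.

Now let a ring source emit an arbitrary state $\omega$. Replace it by a normalized product-spanned state $\omega'$ of the same two systems. The modified network obeys the bound just proved. For each loop, the rest of the network together with the event that the loop gives $-1$ defines an effect on those two systems. Each $\epsilon(\Lambda)$, and hence $\Ploss$, thus changes by at most $\sup_e|e(\omega)-e(\omega')|$. Taking the infimum over $\omega'$ proves Eq.~\eqref{eq:main}. Finally, $\Ploss$ is linear in the probabilities, so the bound can be averaged over a shared variable that is independent of the referee's choice. \hfill$\square$

We do not know whether $1/66$ is optimal, but it is within a factor of four of the best possible constant. Set $r_0=b_0=b_1=b_2=-1$ and all other announced outputs to $+1$, so that $q_i=-1$ and $K_i=-b_i$. This classical strategy fails only $F_0$ and $F_3$, and has $\Ploss=4/66$.

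\section{Conclusion}

We have shown that tomographic locality can be refuted from the statistics of one fixed network, with no assumption of tomographic completeness and no bound on the finite dimensions of the systems. The test tolerates a constant error rate, remains valid when the devices have classical memory, and bounds from below the tomographic nonlocality of individual sources. Since fermions win the game with certainty, no finite-dimensional tomographically local theory can reproduce fermionic network statistics even approximately, whatever post-quantum states and measurements it contains.

The test has limits. It is one-sided, in that obeying the inequality does not confirm the principle. The method of Ref.~\cite{lismer} is still needed for failures of the real-amplitude kind. The independence of the sources is essential, because qubits that share a global entangled state can imitate fermions~\cite{bk,kalarde}. In infinite dimensions, the bound $1/66$ is established only for states with $\Delta=0$. These include all quantum states, but we have not shown that they include the states of every tomographically local theory.

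An implementation would be demanding. The visibility that we have shown to suffice is about $99.65\%$ per source. The measurements conserve fermion parity but not particle number, so they call for a reservoir of pairs, such as a superconductor. Future work could seek a smaller network, a larger noise tolerance, or a strategy that conserves particle number. It would also be interesting to know whether anything other than a fermionic sign can make a failure of tomographic locality visible to a device-independent test.

\appendix

\section{Faces of the inflated ring}\label{app:faces}

Represent $\mathbb Z_{12k}$ by the integers from $5-6k$ to $6k+4$, and regard each chord in Eq.~\eqref{eq:chords} as an interval. The intervals
\[
\alpha_1\subset\kappa_1\subset\alpha_2\subset\dots\subset\alpha_k\subset\kappa_k
\]
are strictly nested. The interval $\beta_m$ lies strictly between the right ends of $\alpha_m$ and $\kappa_m$. The interval $\beta'_m$ lies strictly between the left ends of $\alpha_{m+1}$ and $\kappa_m$. Thus no two chords cross or share an endpoint.

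A face is traced by moving along the ring in the direction of increasing index, and crossing every chord that one meets. Table~\ref{tab:faces} lists the results. Reducing the relay indices modulo 6 and comparing with Eq.~\eqref{eq:loops} gives the last column.

\begin{table}[h]
\caption{\label{tab:faces}The $4k$ faces. The index $m$ runs from 1 to $k$ in the first two rows, and from 1 to $k-1$ in the next two.}
\begin{ruledtabular}
\begin{tabular}{lll}
Chords & Relays & Copy of\\
\hline
$\alpha_m,\beta_m,\kappa_m$ & $6m-3,\ 6m+1,\ 5-6m$ & $H_1$\\
$\beta_m$ & $6m-2,\ 6m-1,\ 6m$ & $F_4$\\
$\kappa_m,\alpha_{m+1},\beta'_m$ & $6m+2,\ -6m,\ 4-6m$ & $H_0$\\
$\beta'_m$ & $1-6m,\ 2-6m,\ 3-6m$ & $F_1$\\
$\alpha_1$ & $0,\ 1,\ 2$ & $F_0$\\
$\kappa_k$ & $6k+2,\ 6k+3,\ 6k+4$ & $F_2$
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to check the hypothesis of rule (C). A hexagon contains six junctions with their leaves, three relays and three bridges. A square contains four junctions with their leaves, three relays and one bridge. A digon contains two junctions with their leaves and one bridge. In each case these are copies of distinct parties.

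In both the original and the inflated network, every source joins a junction to a relay, a bridge or a leaf. Each relay, bridge or leaf of a loop has all its neighbours in that loop, and they are copies of the neighbours of its original. Two parties of a loop therefore share a source in the inflation exactly when their originals do.

\begin{thebibliography}{99}
\bibitem{hardy} L. Hardy, Quantum theory from five reasonable axioms, arXiv:quant-ph/0101012.
\bibitem{barrett} J. Barrett, Phys. Rev. A \textbf{75}, 032304 (2007).
\bibitem{cdp} G. Chiribella, G. M. D'Ariano, and P. Perinotti, Phys. Rev. A \textbf{81}, 062348 (2010).
\bibitem{wootters} W. K. Wootters, Local accessibility of quantum states, in \emph{Complexity, Entropy, and the Physics of Information}, edited by W. H. Zurek (Addison-Wesley, 1990).
\bibitem{dariano} G. M. D'Ariano, F. Manessi, P. Perinotti, and A. Tosini, EPL \textbf{107}, 20009 (2014); Int. J. Mod. Phys. A \textbf{29}, 1430025 (2014).
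\bibitem{twirled} D. Centeno \emph{et al.}, Twirled worlds: symmetry-induced failures of tomographic locality, arXiv:2407.21688.
\bibitem{lismer} T. S. Lismer, K. B. Felefele, R. W. Spekkens, and K. J. Resch, Experimental test of the principle of tomographic locality, arXiv:2506.07775.
\bibitem{mazurek} M. D. Mazurek, M. F. Pusey, K. J. Resch, and R. W. Spekkens, PRX Quantum \textbf{2}, 020302 (2021).
\bibitem{hw} T. Hoffreumon and M. P. Woods, Quantum theory based on real numbers cannot be experimentally falsified, arXiv:2603.19208.
\bibitem{baldijao} R. D. Baldij\~ao, M. Erba, D. Schmid, J. H. Selby, and A. B. Sainz, Tomographically-nonlocal entanglement, arXiv:2602.16280.
\bibitem{dg} L. J. Dmello and D. Gross, Probabilistic theories stable under teleportation, arXiv:2603.21347.
\bibitem{kalarde} F. Moradi Kalarde, S. Boreiri, X. Xu, L. Tendick, S. Beigi, P. Perinotti, T. Guaita, and M.-O. Renou, Fermions are fundamentally more nonlocal than bosons, arXiv:2606.12363.
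\bibitem{selftest} F. Moradi Kalarde, L. Mu\~necas Tom\'as, and M.-O. Renou, Self-testing in fermionic networks, arXiv:2611.25074.
\bibitem{inflation} E. Wolfe, R. W. Spekkens, and T. Fritz, The inflation technique for causal inference with latent variables, arXiv:1609.00672.
\bibitem{gisin} N. Gisin \emph{et al.}, Constraints on nonlocality in networks from no-signaling and independence, Nat. Commun. \textbf{11}, 2378 (2020).
\bibitem{regts} G. Regts and B. Sevenster, Graph parameters from symplectic group invariants, J. Combin. Theory Ser. B \textbf{122}, 844 (2017).
\bibitem{roos} C. F. Roos, A. Alberti, D. Meschede, P. Hauke, and H. H\"affner, Phys. Rev. Lett. \textbf{119}, 160401 (2017).
\bibitem{kitaev} A. Kitaev, Ann. Phys. \textbf{321}, 2 (2006).
\bibitem{mermin} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 3373 (1990).
\bibitem{arkhipov} A. Arkhipov, Extending and characterizing quantum magic games, arXiv:1209.3819.
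\bibitem{scottsokal} A. D. Scott and A. D. Sokal, J. Stat. Phys. \textbf{118}, 1151 (2005).
\bibitem{elkouss} D. Elkouss and S. Wehner, npj Quantum Inf. \textbf{2}, 16026 (2016).
\bibitem{bk} S. B. Bravyi and A. Yu. Kitaev, Ann. Phys. \textbf{298}, 210 (2002).
\end{thebibliography}

\end{document}
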